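\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cont}{2^{\aleph_0}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the cardinals characterized by countable abelian groups and the Hanf number of Scott sentences of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A countable structure characterizes a cardinal $\kappa$ if its Scott sentence has a model of size $\kappa$ and no larger model. Hjorth showed that every $\aleph_\alpha$ with $\alpha<\omega_1$ is characterized, and by work of Malitz and Baumgartner the Hanf number of Scott sentences is $\beth_{\omega_1}$. We determine what happens for abelian groups. If the Scott sentence of a countable module has a model larger than the continuum, then it has models of all infinite sizes. Up to the continuum, torsion-free abelian groups can imitate any countable structure. Thus a cardinal is characterized by a countable abelian group exactly when it is characterized by some countable structure and is at most $\cont$. To build the groups, we extend to size continuum the combinatorial structure in Crittenden and Harrison-Trainor's proof that torsion-free abelian groups are Borel complete.
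\end{abstract}

\subsubsection*{Declaration of AI Use}

{\small This paper, including its proofs, was written by an AI system.}

\section{Introduction}

Scott showed that a countable structure $\mc X$ in a countable language is determined, among countable structures, by one sentence of $\mc L_{\omega_1\omega}$. The models of this \emph{Scott sentence}, countable or not, are the structures $\mc Y$ which are $\mc L_{\infty\omega}$-equivalent to $\mc X$. We write $\mc X\equiv\mc Y$ for this relation. By Karp's theorem it holds exactly when there is a back-and-forth system of partial isomorphisms between $\mc X$ and $\mc Y$. (See \cite{Barwise,Marker} for this background.) For countably infinite $\mc X$, put
\[ \Spec(\mc X)=\{|\mc Y| : \mc Y\equiv\mc X\}. \]
By the L\"owenheim-Skolem theorem this is an initial segment of the infinite cardinals. We say that $\mc X$ \emph{characterizes} $\kappa$ if $\kappa$ is its largest element.

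The problem of which cardinals can be characterized goes back to the 1960s. A sentence of $\mc L_{\omega_1\omega}$ with a model of size $\beth_{\omega_1}$ has arbitrarily large models. Malitz \cite{Malitz}, assuming GCH, and Baumgartner \cite{Baumgartner}, in ZFC, showed that this bound cannot be lowered for Scott sentences. Knight \cite{Knight} found a structure characterizing $\aleph_1$, and Hjorth \cite{Hjorth} proved that every $\aleph_\alpha$ with $\alpha<\omega_1$ is characterized. See also \cite{LS93,BKL}.

All of these structures were designed for the purpose, and one would like to know what can happen for abelian groups. Familiar examples show three behaviours. The group $\Z$ characterizes $\aleph_0$. The direct sum $\Q^{(\omega)}$ of countably many copies of $\Q$ has every infinite cardinal in its spectrum. The group $\bigoplus_n\Z/p^n\Z$ characterizes $\cont$, as follows from Barwise and Eklof's classification of torsion groups \cite{BarwiseEklof}. We have not seen the problem posed in print for this class, but we know of no earlier abelian group which provably characterizes $\aleph_1$, and of no earlier bound better than $\beth_{\omega_1}$.

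The available evidence points in two directions. Torsion-free abelian groups are Borel complete, by Paolini and Shelah \cite{PS} and Laskowski and Ulrich \cite{LU}, and countable graphs can even be interpreted in them \cite{PS2}. On the other hand, Shelah \cite{ShModules} showed that modules retain a form of stability in infinitary logic; see also \cite{Banerjee}. We show that the continuum separates the two phenomena. Above it, modules are far better behaved than general structures.

\begin{theorem}\label{thm:gap}
Let $M$ be a countably infinite module over a countable ring. The following are equivalent:
\begin{enumerate}
\item $\Spec(M)$ contains a cardinal greater than $\cont$.
\item $M\cong M\oplus D^{(\omega)}$ for some module $D\neq0$.
\item $\Spec(M)$ contains every infinite cardinal.
\end{enumerate}
\end{theorem}

\noindent So the Hanf number of Scott sentences of abelian groups is $(\cont)^+$ rather than $\beth_{\omega_1}$. Up to the continuum there is no restriction at all.

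\begin{theorem}\label{thm:realize}
For every countably infinite structure $\mc X$ in a countable language, there is a countable torsion-free abelian group $G$ with
\[ \Spec(G)=\{\lambda\in\Spec(\mc X):\lambda\leq\cont\}. \]
\end{theorem}

\noindent Together these describe the spectra of abelian groups completely. They are the class of all infinite cardinals, and the truncations at $\cont$ of the spectra of arbitrary structures. Combining this with Hjorth's theorem gives the following.

\begin{corollary}
An infinite cardinal is characterized by a countable abelian group if and only if it is characterized by some countable structure and is at most $\cont$. The group can be taken to be torsion-free. In particular, for $\alpha<\omega_1$, some countable abelian group characterizes $\aleph_\alpha$ if and only if $\aleph_\alpha\leq\cont$.
\end{corollary}

\noindent Thus some abelian group characterizes $\aleph_1$, while some abelian group characterizes $\aleph_2$ if and only if the continuum hypothesis fails.

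The proof of Theorem~\ref{thm:realize} uses the main idea of Crittenden and Harrison-Trainor's version \cite{CHT} of the Paolini-Shelah argument. They sort the tuples from a countable set into classes, and make linear combinations along each class divisible by primes reserved for that class. The classes are arranged so that sums within a class never cancel down to a single term, which makes the basis of the group recognizable. By amalgamating only over suitable ``guarded'' sets, they also obtain enough symmetry to make the construction respect isomorphism.

Their condition preventing cancellation cannot hold on a set of size $\aleph_2$. In Section~\ref{sec:comb} we replace it by a linear condition. This is preserved by their amalgamation step, and also by a splitting step of the kind used to build models of size continuum in \cite{ShSquares,BL}. Section~\ref{sec:equiv} reduces to structures with equivalence relations, and in Section~\ref{sec:group} we turn these into groups as in \cite{CHT}.

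In Section~\ref{sec:gap} we prove Theorem~\ref{thm:gap}, together with a version for modules of any size, and finish the proof of Theorem~\ref{thm:realize}. A model larger than the continuum contains two independent copies of a small submodule, and we manufacture a direct summand from their difference. The last step is in the spirit of Bass's theorem on big projective modules \cite{Bass}. (The threshold $(\cont)^+$ also appears in Baldwin, Laskowski, and Shelah's work on $\aleph_1$-categoricity \cite{BLS}.) Section~\ref{sec:open} lists some questions.

\section{The combinatorial structure}\label{sec:comb}

In this section all tuples are finite and have no repeated entries.

\begin{definition}
A \emph{coloured set} is a set $A$ together with a map $x\mapsto[x]$ from $A$ to a set of \emph{sites}, and a colouring of the tuples from $A$. Whenever $\bar a$ and $\bar b$ have the same colour, we require that they have the same length, that $[a_i]=[a_j]$ if and only if $[b_i]=[b_j]$, and that corresponding subtuples, listed in any order, have the same colour.

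A map between subsets of coloured sets is \emph{strong} if it is injective and preserves the colours of all tuples.
\end{definition}

A strong map may move points to other sites, but it induces an injection on sites. Colours and sites play the roles of the relations $\mathbb E$ and $\mathbb X$ of \cite{CHT}. The set of points at a given site is called a \emph{fibre}. For a colour $\varepsilon$ of pairs, let $\Gamma_\varepsilon$ be the graph whose edges are the sets $\{x,y\}$ such that $(x,y)$ has colour $\varepsilon$.

For an abelian group $W$, let $W[U]$ be the group of finite formal sums of elements of $U$ with coefficients in $W$. The \emph{support} of such a sum is the set of points with nonzero coefficient.

\begin{definition}
Let $\varepsilon$ be a colour of $n$-tuples, $n\geq2$. A \emph{coefficient system} for $\varepsilon$ is an abelian group $W$ with integers $q_1,\ldots,q_n$, each of which acts injectively on $W$. Given one, and given $U\subseteq A$, let $T_\varepsilon(U)$ be the subgroup of $W[U]$ generated by the sums
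\[ \sum_{j=1}^n (q_jw)\,y_j \qquad (w\in W,\ \bar y\text{ a tuple from $U$ of colour }\varepsilon). \]
\end{definition}

\begin{theorem}\label{thm:comb}
There is a coloured set $\mc A$, with countably many colours and with set of sites $2^\omega$, and a family of finite subsets of $\mc A$ called \emph{guards}, with the following properties. Here $\mc A_S=\{x\in\mc A:[x]\in S\}$.
\begin{enumerate}
\item Every fibre is countably infinite.
\item The empty set is a guard, and strong images of guards are guards. If $S\subseteq2^\omega$ is dense, then each finite subset of $\mc A_S$ is contained in a guard $U\subseteq\mc A_S$.
\item Let $\varphi\colon U\to U'$ be a strong bijection between guards and let $F\supseteq U$ be finite. Let $\beta$ be an injection from the sites of $F$ into $2^\omega$ with $\beta[u]=[\varphi u]$ for $u\in U$. Then $\varphi$ extends to a strong map $\psi\colon F\to\mc A$ with $[\psi x]=\beta[x]$ for all $x\in F$.
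\item For every colour $\varepsilon$ of length at least two and every coefficient system, no element of $T_\varepsilon(\mc A)$ has support of size one.
\item Let $\varepsilon,\delta$ be colours of pairs with $\Gamma_\varepsilon\neq\Gamma_\delta$. After possibly interchanging them, for every coefficient system, no element of $T_\delta(\mc A)$ has an edge of $\Gamma_\varepsilon$ as its support.
\item If the pairs of colour $\varepsilon$ lie within fibres, then $\Gamma_\varepsilon$ has no cycles.
\end{enumerate}
\end{theorem}

Properties (2) and (3) provide symmetry, and (4) prevents cancellation. In \cite{CHT}, cancellation is prevented by requiring that any finite family of tuples of one colour have two entries which occur only once. For pairs this makes every $\Gamma_\varepsilon$ a forest. But a complete graph which is a union of countably many forests has at most $\aleph_1$ vertices \cite{EK}, so we have to allow cycles.

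They will come from a step which doubles every point. If $(x,y)$ has colour $\varepsilon$ and $[x]\neq[y]$, then after doubling, the four pairs $(x_i,y_j)$ have colour $\varepsilon$ and form a square. The square is harmless, because collapsing the doubled points takes any sum built from it to a sum built from $(x,y)$. So we keep track of sums instead of tuples. The two copies of a point always go to different sites, which is why the forests survive inside fibres.

We will construct finite coloured sets $B_0,B_1,\ldots$, each with set of sites $2^n$ for some $n$. The first has one point and one site. A colour is \emph{born} at the first stage at which it occurs. A \emph{guard} of $B_t$ is a subset which is empty or is a strong image of some $B_s$ with $s\leq t$.

\begin{definition}\label{def:steps}
We pass from $B_t$ to $B_{t+1}$ by one of two operations. Each comes with certain injections $B_t\to B_{t+1}$, whose images we call \emph{sheets}. Tuples contained in a sheet are coloured so as to make these injections strong. Every other tuple gets a new colour of its own.
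\begin{description}
\item[\textit{Amalgamation.}] We are given a strong bijection $\varphi\colon U\to U'$ between guards of $B_t$, and a permutation $\alpha$ of the sites with $\alpha[u]=[\varphi u]$ for $u\in U$. Put $u'=\varphi u$ for $u\in U$. For each $x\in B_t\setminus U$, add a new point $x'$ at the site $\alpha[x]$. The injections are the inclusion and $x\mapsto x'$. The two sheets meet in $U'$, where their colourings agree because $\varphi$ is strong.
\item[\textit{Splitting.}] Let $B_{t+1}=B_t\times\{0,1\}$, with $(x,i)$ at the site $[x]^\frown i$. The injections are the \emph{sections} $x\mapsto(x,e[x])$, one for each function $e$ from the sites of $B_t$ to $\{0,1\}$. A tuple in a sheet thus has the colour of its projection to $B_t$.
\end{description}
\end{definition}

In both cases the injections preserve and reflect the relation of being at the same site, so $B_{t+1}$ is a coloured set. Property (P1) in the next lemma is our linear replacement for condition (P6) of \cite{CHT}.

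\begin{lemma}\label{lem:step}
However the operations are chosen, each $B_t$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $V$ is a guard, then $T_\varepsilon(B_t)\cap W[V]=T_\varepsilon(V)$ for every colour $\varepsilon$ of length at least two and every coefficient system.
\item A colour born at stage $s\leq t$ belongs to exactly one tuple of $B_s$, and each tuple of $B_t$ with that colour lies in a strong image of $B_s$.
\item If the pairs of colour $\varepsilon$ lie within fibres, then the elements $x-y$ of $\Z[B_t]$, as $(x,y)$ ranges over these pairs, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. Assume the properties for $B_t$, and hence for each sheet of $B_{t+1}$. Call a colour \emph{old} if it occurs in $B_t$. A tuple of $B_{t+1}$ has an old colour if and only if it lies in a sheet. Property (P2) follows at once.

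For (P1), we may assume that $V\neq B_{t+1}$. Then a tuple listing $V$ has an old colour, so $V$ lies in a sheet and is a guard of that sheet. If $\varepsilon$ is new, it belongs to a single tuple $\bar y$, which is not contained in $V$. Every nonzero element of $T_\varepsilon(B_{t+1})$ has all of $\bar y$ as its support, so both sides are zero. Now let $\varepsilon$ be old, and take $a\in T_\varepsilon(B_{t+1})\cap W[V]$.
\begin{itemize}
\item In an amalgamation, name the sheets $C$ and $C'$ so that $V\subseteq C$. Their intersection $U'$ is a guard of both. Write $a=b+b'$ with $b\in T_\varepsilon(C)$ and $b'\in T_\varepsilon(C')$. Then $b'=a-b$ is supported in $U'$, so $b'\in T_\varepsilon(U')\subseteq T_\varepsilon(C)$ by (P1) for $C'$. Hence $a\in T_\varepsilon(C)\cap W[V]=T_\varepsilon(V)$.
\item In a splitting, let $\pi$ be the projection to $B_t$ and let $\sigma$ be a section whose image contains $V$. Extend both maps to formal sums. Since $\pi$ takes tuples of colour $\varepsilon$ to tuples of colour $\varepsilon$, we have $\pi a\in T_\varepsilon(B_t)\cap W[\pi V]=T_\varepsilon(\pi V)$. Hence $a=\sigma\pi a\in T_\varepsilon(V)$.
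\end{itemize}

Property (P3) is clear for a new colour, so let $\varepsilon$ be old. In a splitting, the pairs of colour $\varepsilon$ form two disjoint copies of those in $B_t$, one in $B_t\times\{0\}$ and one in $B_t\times\{1\}$. So they remain independent. In an amalgamation, write a linear relation as $b+b'=0$, where $b$ involves the pairs in $C$ and $b'$ involves the pairs in $C'$ which are not contained in $U'$. Then $b'$ is supported in $U'$. By (P1) for $C'$, with $W=\Z$ and $\bar q=(1,-1)$, it is a combination of pairs in $U'$. By (P3) for $C'$, all coefficients in $b'$ are zero. By (P3) for $C$, so are those in $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
We group the stages into rounds. Let $A_0=B_0$.

\medskip
\noindent\textit{Round $n$.} We start with a stage $A_n$ whose set of sites is $2^n$. There are finitely many pairs $(\varphi,\alpha)$ along which $A_n$ could be amalgamated. Guards of $A_n$ remain guards after an amalgamation, so we can perform the amalgamations along all of these pairs, one after another. Call the result $A_n^+$. For each pair there is then a strong map $a\mapsto a'$ from $A_n$ to $A_n^+$ which extends $\varphi$ and satisfies $[a']=\alpha[a]$. Split $A_n^+$ to obtain $A_{n+1}$.

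\medskip
\noindent\textit{The limit.} For $\eta\in2^\omega$, the fibre of $\mc A$ at $\eta$ is the direct limit of the fibres of $A_n^+$ at $\eta|n$, under the injections $a\mapsto(a,\eta(n))$. Each $x\in\mc A$ has a representative $x|n\in A_n$ for all sufficiently large $n$.

Say that $n$ is \emph{large} for a finite set $F\subseteq\mc A$ if $x|n$ exists for all $x\in F$, and distinct sites of $F$ have distinct restrictions to $n$. In that case $x\mapsto x|n$ is injective on $F$, and $x|n\mapsto x|(n+1)$ is the restriction of a section, so it is strong. We may therefore give a tuple $\bar x$ the colour that $\bar x|n$ has for all large $n$. This makes $\mc A$ a coloured set with countably many colours. Its guards are the empty set and the strong images of the $B_s$.

Suppose that for each $\nu\in2^n$ we choose a site $\eta_\nu\in2^\omega$ extending $\nu$. Send each $a\in A_n^+$ to the point it represents in the fibre at $\eta_{[a]}$. We call this map a \emph{lift}. It is strong, since at level $n+1$ it is a section. If $n$ is large for $F$ and the chosen sites include those of $F$, then the lift sends $x|n$ back to $x$ for $x\in F$.

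Properties (P1)--(P3) pass to $\mc A$. Indeed, an instance of one of them involves finitely many points. Apply the property to their representatives at a large level, and then lift. We now verify the theorem.
\begin{enumerate}
\item The fibres are clearly countable. By induction every site of $A_n$ is occupied. Round $n$ includes the amalgamation with $\varphi=\varnothing$ and $\alpha$ the identity, which adds a point at every site. So the fibres are infinite.

\item The first two statements hold by definition. Given a finite $F\subseteq\mc A_S$, take $n$ large for $F$. Lift $A_n$, choosing the $\eta_\nu$ in $S$ and including the sites of $F$. The image is a guard containing $F$.

\item Take $n$ large for $F$ and for $U'$, such that the values of $\beta$ have distinct restrictions to $n$, and such that $U|n$ and $U'|n$ are guards of $A_n$. The partial injection $[x]|n\mapsto(\beta[x])|n$ extends to a permutation $\alpha$ of $2^n$. Round $n$ provides a strong map $a\mapsto a'$ with $(u|n)'=(\varphi u)|n$ for $u\in U$ and with $[a']=\alpha[a]$. Let $\psi$ be the composition of $x\mapsto x|n$, this map, and a lift whose chosen sites include the values of $\beta$.

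\item At every step each point lies in a sheet. So all points have the colour of the point of $B_0$, and singletons are guards. By (P1), $T_\varepsilon(\mc A)\cap W[\{x\}]=T_\varepsilon(\{x\})=0$.

\item Say that $\varepsilon$ is born at stage $s$ and that $\delta$ is born no earlier. Suppose that $(x,y)$ has colour $\varepsilon$ and that $a\in T_\delta(\mc A)$ has support $\{x,y\}$. By (P2), $x$ and $y$ lie in a strong image $V$ of $B_s$. By (P1), $a\in T_\delta(V)$. So $\delta$ occurs in $V$. It was therefore born at stage $s$, and belongs to just one pair from $V$. Comparing supports, that pair is $(x,y)$ or $(y,x)$. In either case $\Gamma_\delta=\Gamma_\varepsilon$, a contradiction.

\item A cycle would give a linear dependence, contrary to (P3).\qedhere
\end{enumerate}
\end{proof}

\section{Structures with equivalence relations}\label{sec:equiv}

As in \cite{PS,CHT}, the structures that we code into groups will be built from equivalence relations. We need a reduction to that case which preserves the sizes of uncountable models.

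\begin{definition}
An \emph{equivalence structure} is an infinite set equipped with countably many unary predicates and countably many equivalence relations.
\end{definition}

\begin{lemma}\label{lem:equiv}
Every countably infinite structure $\mc X$ in a countable language has the same spectrum as some countable equivalence structure.
\end{lemma}

\begin{proof}
We may assume that the language is relational. Let $\mc X^*$ be the set of nonempty finite sequences from $\mc X$, with repetitions allowed. Give it a predicate $L_n$ for the sequences of length $n$, and a predicate $P_R$ for the sequences satisfying each relation $R$. For $i<\omega$, let $F_i$ relate two sequences if they have the same $i$th entry, where a short sequence is padded by repeating its last entry.

A back-and-forth system between $\mc X$ and $\mc Y$ induces one between $\mc X^*$ and $\mc Y^*$. So $\Spec(\mc X)\subseteq\Spec(\mc X^*)$.

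Conversely, let $\mc Z\equiv\mc X^*$. Define a structure $\mc Y$ on the set $L_1$ of $\mc Z$ by letting $R(c_0,\ldots,c_{n-1})$ hold when some $z\in P_R$ satisfies $z\mathrel{F_i}c_i$ for all $i<n$. The same formulas define $\mc X$ in $\mc X^*$, so $\mc Y\equiv\mc X$. Each element of $\mc Z$ lies in some $L_n$, is $F_i$-related to a unique $c_i\in L_1$ for each $i<n$, and is determined by $n$ and $c_0,\ldots,c_{n-1}$. This is because $\mc X^*$ satisfies the $\mc L_{\omega_1\omega}$-sentence which says so. Hence $|\mc Z|=|\mc Y|$.
\end{proof}

\section{Coding a structure into a torsion-free abelian group}\label{sec:group}

Fix $\mc A$ as in Theorem~\ref{thm:comb}, and fix a language of equivalence structures. To each equivalence structure $\mc N$ of size at most $\cont$ we will attach a group $G(\mc N)$ of the same size. We then compare the spectra of $\mc N$ and $G(\mc N)$.

\subsection{Construction of a group}

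Identify the universe of $\mc N$ with a dense set $S\subseteq2^\omega$. Define a list of equivalence relations $\sim_i$ on $\mc A_S$, with indices depending only on the language, as follows.
\begin{itemize}
\item The relation $x\sim_0y$ holds if $[x]=[y]$.
\item For each equivalence relation $E$ of $\mc N$, the list contains the relation $[x]\mathrel E[y]$.
\item For each predicate $P$ of $\mc N$, the list contains the relation which holds when $x=y$ or $[x],[y]\in P$.
\end{itemize}
Choose odd primes $r_i$, one for each $\sim_i$, and $p_{\varepsilon,\bar q}$, one for each colour $\varepsilon$ of length $n\geq2$ and each $\bar q\in(\Z\setminus\{0\})^n$. We take all of these primes to be distinct, with $p_{\varepsilon,\bar q}$ dividing none of the $q_j$.

\begin{definition}
Let $G(\mc N)$ be the subgroup of $\Q[\mc A_S]$ generated by:
\begin{itemize}
\item the elements of $\mc A_S$;
\item the elements $p_{\varepsilon,\bar q}^{-m}\sum_jq_jy_j$, where $m\in\mathbb N$ and $\bar y$ is a tuple from $\mc A_S$ of colour $\varepsilon$;
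\item the elements $r_i^{-1}(x-y)$, where $x\sim_iy$.
\end{itemize}
\end{definition}

This group is torsion-free. Since the fibres are countable, it has the same size as $\mc N$. The next lemma corresponds to the lemma on $p$-supports in \cite{CHT}.

\begin{lemma}\label{lem:support}
Let $p=p_{\varepsilon,\bar q}$, and use the coefficient system consisting of $W=\Q/\Z_{(p)}$ and $\bar q$. Suppose that $b\in\Z[\mc A_S]$ has all of its nonzero coefficients equal to $\pm1$, and that $p$ divides $b$ in $G(\mc N)$. Then the support of $b$ is the support of an element of $T_\varepsilon(\mc A)$.
\end{lemma}

\begin{proof}
This is a coefficient system because $p\nmid q_j$. Reduce coefficients modulo $\Z_{(p)}$. The generators with a power of $p$ in the denominator go into $T_\varepsilon(\mc A)$, and the other generators go to zero. So the image of $p^{-1}b$ lies in $T_\varepsilon(\mc A)$, and it has the same support as $b$.
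\end{proof}

\begin{lemma}\label{lem:basis}
The following hold in $G(\mc N)$.
\begin{enumerate}
\item The elements divisible by no prime are exactly the $\pm x$ with $x\in\mc A_S$.
\item For $x,y\in\mc A_S$, the prime $r_i$ divides $x-y$ if and only if $x\sim_iy$, and it never divides $x+y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any generator, the sum of its coefficients over any $\sim_i$-class lies in $\Z_{(r_i)}$. So the same holds for every element of the group. Since $r_i$ is odd, this gives (2). It also shows that $r_i$ divides no $x\in\mc A_S$.

By Lemma~\ref{lem:support} and Theorem~\ref{thm:comb}(4), no $p_{\varepsilon,\bar q}$ divides $x$. The remaining primes occur in no denominator, so they do not divide $x$ either. It follows that $G(\mc N)\cap\Q x=\Z x$, and that $\pm x$ are the only elements of this subgroup divisible by no prime.

Finally, suppose that $b$ has support of size at least two. For some integer $k>0$ we have $kb=\sum_jq_jy_j$, with the $y_j$ distinct and the $q_j$ nonzero integers. Let $\varepsilon$ be the colour of $\bar y$. Then $kb$ is divisible by every power of $p_{\varepsilon,\bar q}$. As the group is torsion-free, so is $b$.
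\end{proof}

This lemma interprets $\mc N$ in $G(\mc N)$ by $\mc L_{\omega_1\omega}$-formulas which do not depend on $\mc N$. In an abelian group $H$, let $B(H)$ be the set of elements divisible by no prime. For $u,v\in B(H)$, write $u\approx_iv$ if $r_i$ divides $u-v$ or $u+v$. The interpreted structure has universe $B(H)/{\approx_0}$. Each of its equivalence relations is read off from the corresponding $\approx_i$. A predicate holds of the class of $u$ if $u\approx_iv$ for some $v\neq\pm u$, where $i$ is the index of that predicate. This last clause gives the right answer in $G(\mc N)$ because the fibres are infinite.

\subsection{The back-and-forth relation}

We first show that models of the Scott sentence of $\mc N$ give models of the Scott sentence of $G(\mc N)$.

\begin{lemma}\label{lem:forward}
Let $\mc N$ and $\mc M$ be equivalence structures of size at most $\cont$, with any identifications of their universes with dense sets $S,S'\subseteq2^\omega$. Then $\mc N\equiv\mc M$ if and only if $G(\mc N)\equiv G(\mc M)$.
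\end{lemma}

\begin{proof}
The implication from right to left follows from the interpretation above. For the other, let $I$ be a back-and-forth system of finite maps between $\mc N$ and $\mc M$, closed under restriction. Let $J$ consist of the strong bijections $\varphi$ from a guard $U\subseteq\mc A_S$ to a guard $U'\subseteq\mc A_{S'}$ whose induced map on sites belongs to $I$. The empty map is in $J$, and the maps in $J$ preserve and reflect each $\sim_i$.

Given $\varphi\in J$ and a finite subset of $\mc A_S$, use Theorem~\ref{thm:comb}(2) to find a guard $F\subseteq\mc A_S$ containing that subset and $U$. Extend the map on sites, within $I$, to a map $\beta$ defined on the sites of $F$. By Theorem~\ref{thm:comb}(3), $\varphi$ extends to a member of $J$ with domain $F$. Symmetrically, we can extend the range.

Each $\varphi\in J$ induces a linear bijection $\Q[U]\to\Q[U']$. Given $b\in G(\mc N)\cap\Q[U]$, write it in terms of generators and extend $\varphi$ within $J$ to all the points involved. The extension sends these generators to generators of $G(\mc M)$, so $\varphi b\in G(\mc M)$. By symmetry, $\varphi$ induces an isomorphism
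\[ G(\mc N)\cap\Q[U]\longrightarrow G(\mc M)\cap\Q[U']. \]
These isomorphisms form a back-and-forth system.
\end{proof}

In the other direction, a group equivalent to $G(\mc N)$ need not come from our construction, and its fibres need not be countable. The forests inside the fibres keep them from growing too much.

\begin{lemma}\label{lem:backward}
Let $\mc N$ be countable and let $H\equiv G(\mc N)$ have size at least $\aleph_2$. Then there is $\mc M\equiv\mc N$ with $|\mc M|=|H|$.
\end{lemma}

\begin{proof}
Write $G=G(\mc N)$, and let $\mc M$ be the structure interpreted in $H$. Then $\mc M\equiv\mc N$. Like $G$, the group $H$ is torsion-free, and each of its elements has a multiple, by a positive integer, in the subgroup generated by $B(H)$. So $|B(H)|=|H|$. It is therefore enough to show that each $\approx_0$-class has size at most $\aleph_1$.

We first claim that automorphisms of $G$ respect the graphs $\Gamma_\varepsilon$. Let $(x,y)$ and $(x',y')$ be pairs from $\mc A_S$, of colours $\varepsilon$ and $\delta$. Suppose that an automorphism takes $x$ to $\pm x'$ and $y$ to $\pm y'$. If $\Gamma_\varepsilon\neq\Gamma_\delta$, then by symmetry we may assume that Theorem~\ref{thm:comb}(5) applies to $\varepsilon,\delta$ in this order. The prime $p_{\delta,(1,1)}$ divides $x'+y'$, so it divides the preimage $\pm x\pm y$. By Lemma~\ref{lem:support}, $\{x,y\}$ is the support of an element of $T_\delta(\mc A)$. This is a contradiction, so $\Gamma_\varepsilon=\Gamma_\delta$.

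Now suppose that some $\approx_0$-class of $B(H)$ has size at least $\aleph_2$. Inside it choose disjoint sets $Y$ and $Z$, of sizes $\aleph_2$ and $\aleph_1$, such that $Y\cup Z$ contains no element together with its negative. Only countably many $\mc L_{\infty\omega}$-types of pairs occur in $H$, since they all occur in $G$. So for each $u\in Y$ there are $v\neq v'$ in $Z$ such that $(u,v)$ and $(u,v')$ have the same type. There are only $\aleph_1$ possibilities for $v$, $v'$, and this type. Hence there are $u\neq u'$ in $Y$ and $v\neq v'$ in $Z$ such that
\[ (u,v),\quad(u,v'),\quad(u',v),\quad(u',v') \]
all have the same type.

The type of $(u,u',v,v')$ is realized in $G$. By Lemma~\ref{lem:basis}, a realization consists, up to signs, of four distinct points in one fibre of $\mc A_S$. In the countable group $G$, pairs of the same type are automorphic. By the claim, these four points form a cycle in a single $\Gamma_\varepsilon$. This contradicts Theorem~\ref{thm:comb}(6).
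\end{proof}

The last lemma of this section will cut off the spectrum at the continuum.

\begin{lemma}\label{lem:nosquare}
The group $G(\mc N)$ has no direct summand of the form $D\oplus D$ with $D\neq0$.
\end{lemma}

\begin{proof}
Such a summand would give an endomorphism $\nu\neq0$ with $\nu^2=0$. Then $1+k\nu$ is an automorphism for every $k\in\Z$. Choose $x\in\mc A_S$ with $\nu x\neq0$. By Lemma~\ref{lem:basis}(1), all coefficients of $x+k\,\nu x$ are $0$ or $\pm1$. This fails for large $k$.
\end{proof}

\section{Modules above the continuum}\label{sec:gap}

We now prove Theorem~\ref{thm:gap}. We first give a local criterion for a countable module to absorb a direct power, and then show that a large model forces the criterion to hold.

\subsection{Absorbing a direct power}

\begin{definition}
A module $M$ \emph{has room for} a module $D$ if, for all finite $F\subseteq M$ and $A\subseteq D$, there are homomorphisms $\iota\colon D\to M$ and $\gamma\colon M\to D$ such that $\gamma$ vanishes on $F$ and $\gamma\iota$ is the identity on $A$.
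\end{definition}

\begin{lemma}\label{lem:absorb}
If $M$ and $D$ are countable and $M$ has room for $D$, then $M\cong M\oplus D^{(\omega)}$.
\end{lemma}

\begin{proof}
First, if $M$ has room for $D_1$ and $D_2$, then it has room for $D_1\oplus D_2$. Indeed, given $F$ and finite sets $A_i\subseteq D_i$, choose $\iota_1,\gamma_1$ for $F$ and $A_1$. Then choose $\iota_2,\gamma_2$ for $F\cup\iota_1(A_1)$ and $A_2$. The maps
\[ \iota(a_1,a_2)=\iota_1a_1+\iota_2a_2,\qquad \gamma=(\gamma_1-\gamma_1\iota_2\gamma_2,\ \gamma_2) \]
work for $F$ and $A_1\times A_2$. Any finite subset of $E=D^{(\omega)}$ lies in a summand $D^k$, so $M$ has room for $E$.

Write $E=\bigcup_nA_n$ and $M=\bigcup_nF_n$ as increasing unions of finite sets, with $A_0=\varnothing$. We define homomorphisms $f_n\colon E\to M$ and $g_n\colon M\to E$ such that $g_nf_n$ is the identity on $A_n$. Begin with $f_0=0$ and $g_0=0$.

Given $f_n$ and $g_n$, let $u=1-g_nf_n$. This vanishes on $A_n$. Choose $\iota\colon E\to M$ and $\gamma\colon M\to E$ such that $\gamma$ vanishes on $F_n\cup f_n(A_{n+1})$ and $\gamma\iota$ is the identity on $u(A_{n+1})$. Put
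\[ f_{n+1}=f_n+\iota u,\qquad g_{n+1}=g_n+(1-g_n\iota)\gamma. \]
For $a\in A_{n+1}$ we have $\gamma f_{n+1}a=ua$, and so
\[ g_{n+1}f_{n+1}a=g_nf_na+g_n\iota ua+(1-g_n\iota)ua=g_nf_na+ua=a. \]

Now $f_{n+1}$ agrees with $f_n$ on $A_n$, and $g_{n+1}$ agrees with $g_n$ on $F_n$. So the two sequences are eventually constant at each point. Their limits are homomorphisms $f$ and $g$ with $gf=1$. Thus $M\cong C\oplus E$ for some $C$. Since $E\cong E\oplus E$, we get $M\cong M\oplus E$.
\end{proof}

\subsection{Finding the summand and verification}

We use the following standard fact \cite{Barwise}: two structures are $\mc L_{\infty\omega}$-equivalent if and only if they are isomorphic in some, or equivalently every, generic extension in which both are countable.

\begin{theorem}\label{thm:general}
Let $M$ be an $R$-module and let $\mu=|M|+|R|+\aleph_0$. If $M\equiv N$ for some $N$ with $|N|>2^\mu$, then $M\equiv M\oplus D^{(\omega)}$ for some $D\neq0$ with $|D|\leq\mu$.
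\end{theorem}

\begin{proof}
By a \emph{type} we mean the $\mc L_{\infty\omega}$-type of a finite tuple in $N$. There are at most $\mu$ types, since each is realized in $M$. Call a submodule of $N$ \emph{small} if it has size at most $\mu$.

First choose a submodule $N_0\subseteq N$ of size at most $2^\mu$ which contains a realization of every type and has the following property:
\begin{itemize}
\item[($\dagger$)] If $M_*\subseteq M_1$ are small and $M_*\subseteq N_0$, then $M_1$ embeds into $N_0$ over $M_*$.
\end{itemize}
We obtain $N_0$ as the union of a chain of length $\mu^+$. At each step there are at most $2^\mu$ choices of $M_*$ inside the current submodule. For each of them there are at most $2^\mu$ choices of $M_1$ up to isomorphism over $M_*$, and we add one representative of each.

Since $|N|>2^\mu$, we have $N_0\neq N$. Start with an element outside $N_0$ and close off in $\omega$ steps. This gives a small submodule $M_1\not\subseteq N_0$ such that, for every tuple $\bar a$ from $M_1$:
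\begin{enumerate}[label=(\alph*)]
\item for each $b\in N$ there is $b'\in M_1$ such that $\bar ab$ and $\bar ab'$ have the same type;
\item for each tuple $\bar c$ from $N_0$ there is a tuple $\bar m$ from $M_1\cap N_0$ such that $\bar a\bar c$ and $\bar a\bar m$ have the same type.
\end{enumerate}
Each $\bar a$ requires at most $\mu$ witnesses, because there are at most $\mu$ types.

Let $M_*=M_1\cap N_0$ and $D=M_1/M_*$, so that $D\neq0$. By ($\dagger$) there is a homomorphism $\tau\colon M_1\to N_0$ fixing $M_*$ pointwise. Hence
\[ \iota\colon D\to N,\qquad \iota(a+M_*)=a-\tau a \]
is a well-defined homomorphism.

The finite type-preserving maps form a back-and-forth system from $N$ to itself. By (a), those with range in $M_1$ form a back-and-forth system from $N$ to $M_1$. Pass to a generic extension in which $N$ is countable. There, each map in the first system extends to an automorphism of $N$, and each map in the second extends to an isomorphism $N\to M_1$.

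We claim that, in this extension, $N$ has room for $D$. Let $\bar c$ list a finite subset of $N$, and let $\bar a$ from $M_1$ represent a finite subset of $D$. Some automorphism of $N$ moves $\bar c$ into $N_0$, so it is enough to treat the case where $\bar c$ lies in $N_0$. By (b), there are tuples $\bar m,\bar m'$ from $M_*$ such that $(\bar a,\bar c,\tau\bar a)$ and $(\bar a,\bar m,\bar m')$ have the same type. So there is an isomorphism $h\colon N\to M_1$ with
\[ h\bar a=\bar a,\qquad h\bar c=\bar m,\qquad h\tau\bar a=\bar m'. \]
Let $\gamma$ be $h$ followed by the quotient map $M_1\to D$. Then $\gamma\bar c=0$, and for each entry $a_i$ of $\bar a$,
\[ \gamma\iota(a_i+M_*)=a_i-m_i'+M_*=a_i+M_*. \]
This proves the claim.

By Lemma~\ref{lem:absorb}, $N\cong N\oplus D^{(\omega)}$ in the extension, where also $M\cong N$. The module $D$ belongs to the ground model. So $M\equiv M\oplus D^{(\omega)}$ holds there.
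\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Assume (1). Theorem~\ref{thm:general} gives a countable $D\neq0$ with $M\equiv M\oplus D^{(\omega)}$. Equivalent countable structures are isomorphic, so (2) holds.

Assume (2). Then $D$ is countable. For every infinite $\lambda$, the module $M\oplus D^{(\lambda)}$ has size $\lambda$, and it becomes isomorphic to $M\oplus D^{(\omega)}\cong M$ once $\lambda$ is made countable. So (3) holds. Clearly (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
If $\Spec(\mc X)=\{\aleph_0\}$, take $G=\Z$. Otherwise $\aleph_1\in\Spec(\mc X)$. By Lemma~\ref{lem:equiv}, we may replace $\mc X$ by a countable equivalence structure $\mc N$. Let $G=G(\mc N)$.

Suppose that $\lambda\in\Spec(\mc N)$ and $\lambda\leq\cont$. Take $\mc M\equiv\mc N$ of size $\lambda$. Then $G(\mc M)$ has size $\lambda$, and $G(\mc M)\equiv G$ by Lemma~\ref{lem:forward}. So $\lambda\in\Spec(G)$.

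Conversely, suppose that $\lambda\in\Spec(G)$. By Lemma~\ref{lem:nosquare}, $G$ fails condition (2) of Theorem~\ref{thm:gap}, so $\lambda\leq\cont$. If $\lambda\leq\aleph_1$, then $\lambda\in\Spec(\mc N)$ by our assumption on $\mc X$. If $\lambda\geq\aleph_2$, then $\lambda\in\Spec(\mc N)$ by Lemma~\ref{lem:backward}.
\end{proof}

\section{Suggested open problems}\label{sec:open}

\subsection{Other rings}

Theorem~\ref{thm:gap} holds over every countable ring, but our proof of Theorem~\ref{thm:realize} uses infinitely many primes. Laskowski and Ulrich showed that the modules over a countable commutative ring are Borel complete unless the ring has finite representation type; see \cite{LU2}.

\begin{question}
For which countable rings $R$ does Theorem~\ref{thm:realize} hold with $R$-modules in place of torsion-free abelian groups? Does it hold for every countable commutative ring whose modules are Borel complete?
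\end{question}

\subsection{Uncountable groups}

By Theorem~\ref{thm:general}, an abelian group of infinite size $\mu$ which is equivalent to a group larger than $2^\mu$ is equivalent to arbitrarily large groups. We have seen that this bound is attained when $\mu=\aleph_0$.

\begin{question}
For which $\mu$ is there an abelian group of size $\mu$ which is equivalent to a group of size $2^\mu$ but to no larger group?
\end{question}

\noindent The results on absolutely rigid groups in \cite{ES,GS} suggest that the answer may change at the first $\omega$-Erd\H{o}s cardinal.

\subsection{$\lambda$-Borel completeness}

Laskowski and Shelah \cite{LS15} study reductions between structures of size $\lambda$ which preserve and reflect $\mc L_{\infty\omega}$-equivalence. Lemma~\ref{lem:forward} gives an explicit map of this kind into torsion-free abelian groups when $\lambda\leq\cont$.

\begin{question}
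Are torsion-free abelian groups $\lambda$-Borel complete, in the sense of \cite{LS15}, for every $\lambda$?
\end{question}

\end{document}
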